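\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{A short proof of the existence and regularity of wavefronts for diffusion-convection reaction equations with sign-changing diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berti, Corli and Malaguti proved that a scalar diffusion-convection equation with a monostable source and a sign-changing diffusivity has wavefronts for a closed half-line of speeds. They also estimated the minimal speed and described the profiles at the zeros of the diffusivity. We give a short, self-contained proof of their theorems under the same hypotheses. It rests on one comparison lemma and one integral identity, and all the slopes are read from a single quadratic polynomial. The argument covers any finite number of sign changes and weakens their condition for strict monotonicity.

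\vspace{0.6cm}
\noindent\textbf{AMS Subject Classification:} 35K65; 35C07, 34B16, 35K57

\smallskip
\noindent\textbf{Keywords:} Forward-backward parabolic equations, wavefronts, minimal speed, sharp profiles, comparison principle.
\end{abstract}

\section{Introduction}\label{s:I}

The subject of this paper is the equation
\begin{equation}\label{e:E}
\rho_t+f(\rho)_x=\left(D(\rho)\rho_x\right)_x+g(\rho),\qquad t\ge0,\ x\in\R,
\end{equation}
for a density $\rho$ with values in $[0,1]$. A dot stands for differentiation with respect to the density, and $h:=\dot f$. The flux and the source satisfy
\begin{itemize}
\item[(f)] $f\in C^1[0,1]$, $f(0)=0$;
\item[(g)] $g\in C^0[0,1]$, $g>0$ in $(0,1)$, $g(0)=g(1)=0$.
\end{itemize}
The diffusivity may take both signs and may vanish at $0$ or $1$. We suppose that
\begin{itemize}
\item[(D)] $D\in C^1[0,1]$ has finitely many zeros in $(0,1)$ and changes sign at each of them.
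\end{itemize}
The two main instances of (D) are, for some $\alpha,\beta\in(0,1)$,
\begin{itemize}
\item[$(\rm D_{pn})$] $D\in C^1[0,1]$, $D>0$ in $(0,\alpha)$, $D<0$ in $(\alpha,1)$;
\item[$(\rm D_{np})$] $D\in C^1[0,1]$, $D<0$ in $(0,\beta)$, $D>0$ in $(\beta,1)$.
\end{itemize}
Negative diffusivities arise in models of aggregating populations and of collective movements; see \cite{BCM2,LHMS,MMMM}.

A wavefront is a solution $\rho(t,x)=\phi(x-ct)$ whose profile $\phi=\phi(\xi)$ is monotone and joins the two equilibria. For non-increasing profiles this means
\begin{gather}
\left(D(\phi)\phi'\right)'+\left(c-h(\phi)\right)\phi'+g(\phi)=0,\label{e:ODE}\\
\phi(-\infty)=1,\qquad \phi(+\infty)=0.\label{e:infty}
\end{gather}
For $f=0$, this problem was studied in \cite{MMMM} under $(\rm D_{pn})$, in \cite{BZ} under $(\rm D_{np})$, and in \cite{FMP} for two changes of sign. Berti, Corli and Malaguti \cite{BCM2} solved it for general $f$. They showed that the admissible speeds form a closed half-line, bounded its endpoint, and computed the slopes of the profiles at the zeros of $D$. Their proof joins semi-wavefronts, whose existence and properties are drawn from four earlier papers \cite{BCM1,CdRM,CM,MP}. Cantarini, Marcelli and Papalini \cite{CMP} later allowed finitely many zeros of $D$ and an accumulation term. They also import the theory for a diffusivity of one sign, and they require profiles to be $C^1$ between the equilibria, which may exclude the threshold speed. The recent papers \cite{AMP,DJKZ} treat more general diffusion operators with positive diffusivity.

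We prove the main theorems of \cite{BCM2} in full, without using any of these results. Apart from basic real analysis, we need only Peano's existence theorem. As usual, we regard $w=-D(\phi)\phi'$ as a function of $u=\phi$. In each maximal open interval $I\subset(0,1)$ where $D\ne0$, this leads to the problem
\begin{equation}\label{e:P}
\dot w=c-h-\frac{Dg}{w}\ \text{ and }\ Dw>0\ \text{ in } I,\qquad w=0\ \text{ on }\partial I,
\end{equation}
for $w\in C^0(\bar I)\cap C^1(I)$. Three observations shorten the proof.
\begin{enumerate}[(1)]
\item The equation in \eqref{e:P} makes $Dg/w$ integrable. One quadrature therefore gives the whole profile, across the zeros of $D$, before anything is known about its slopes. No theory of semi-wavefronts is required.
\item If only the appropriate one of the two boundary conditions is kept, there is one solution for every real $c$, and it is monotone and Lipschitz continuous in $c$. The closed half-line of speeds follows without convergence lemmas for sequences of solutions.
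\item At a zero $\gamma$ of $D$, the slope is usually found by computing $\dot w(\gamma)$ and dividing by $\dot D(\gamma)$. This fails when both vanish, and such cases then need proofs of their own. We study $w/D$ directly. One proposition then covers the points $0$, $1$, $\alpha$ and $\beta$, whether or not $\dot D$ vanishes there.
\end{enumerate}

Several ingredients are known. The reduction to \eqref{e:P}, its integrated form and the use of comparison functions are classical \cite{AW,GK,MM}. Solving the equation for $w^2$ is a device of \cite{EGS}; with convection it is used in \cite{DJKZ}, where, as here, positivity is proved first and comparison is then applied to $w$. The integral upper bound on the minimal speed is due to \cite{MP}; we obtain it by applying the integral operator of \cite{GK} once to a linear function. Proving that a ratio has a limit by excluding repeated crossings of a level is standard for $w/(u-\gamma)$, see for instance \cite[Lemma 3.1]{AMP}. So is the perturbation argument by which the minimal speed selects the steeper branch, compare \cite{AW,BCM1}. Comparison functions built from $D$ have served before in individual degenerate cases \cite{CM,MM}. Finally, at an interior zero of $D$ the roots of our polynomial correspond to the ``holes in the wall'' of phase-plane analysis \cite{LHMS}. Our contribution is to combine these tools so that the separate cases and the auxiliary theory are no longer needed.

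The results are stated in Section \ref{s:main}. Section \ref{s:red} reduces them to \eqref{e:P}, which is studied in Section \ref{s:first}. The cases $(\rm D_{pn})$ and $(\rm D_{np})$ are read off in Sections \ref{s:pn} and \ref{s:np}. Section \ref{s:ex} gives an example, and Section \ref{s:many} treats several changes of sign.

\section{Main results}\label{s:main}

\begin{definition}\label{d:wf}
A continuous non-increasing function $\phi:\R\to[0,1]$ satisfying \eqref{e:infty} is the {\em profile of a wavefront} with speed $c$ if it is locally absolutely continuous in the open set $\{D(\phi)\neq0\}$ and
\begin{equation}\label{e:weak}
\int_\R\left(D(\phi)\phi'-f(\phi)+c\phi\right)\psi'-g(\phi)\psi\,d\xi=0\quad\text{for all }\psi\in C_0^\infty(\R).
\end{equation}
\end{definition}

Here $\phi'\in L^1(\R)$ by monotonicity. The absolute continuity says that $D(\phi)\phi'$ is the distributional derivative of $\int_0^\phi D$. It is implicit in \cite{BCM2}, where profiles are treated as $C^2$ functions wherever $D(\phi)\ne0$.

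A profile is {\em classical} in an open set if it is differentiable there, $D(\phi)\phi'$ is absolutely continuous, and \eqref{e:ODE} holds a.e. Put
\[
\xi_1:=\inf\{\xi:\phi(\xi)<1\}\ge-\infty,\qquad \xi_0:=\sup\{\xi:\phi(\xi)>0\}\le+\infty,
\]
and let $e\in\{0,1\}$. The profile is {\em classical at $e$} if $\xi_e$ is infinite or $\phi$ is classical near $\xi_e$. It is {\em sharp at $e$} if $\xi_e$ is finite and $\phi$ is classical in a punctured neighborhood of $\xi_e$, but not differentiable at $\xi_e$.

Let $Z$ consist of $0$, $1$ and the zeros of $D$. We call the components of $[0,1]\setminus Z$ {\em sign intervals}. The {\em base point} $\gamma_I$ of a sign interval $I$ is its left endpoint if $D>0$ in $I$, and its right endpoint if $D<0$ in $I$. We write $\delta(F,\gamma)(u):=\left(F(u)-F(\gamma)\right)/(u-\gamma)$ and use the condition
\begin{equation}\label{e:Dg}
\limsup_{u\to0^+}\frac{D(u)g(u)}{u}<+\infty,\qquad \limsup_{u\to1^-}\frac{D(u)g(u)}{u-1}<+\infty.
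\end{equation}
If $0$ or $1$ is not a base point, the corresponding quotient is negative near that point, so its half of \eqref{e:Dg} is automatic. In particular, $(\rm D_{np})$ implies \eqref{e:Dg}.

Under (f), (g), (D) and \eqref{e:Dg}, Proposition \ref{p:thr} provides a number $c_I^*$ such that \eqref{e:P} is solvable exactly when $c\ge c_I^*$. With $\gamma=\gamma_I$, it satisfies
\begin{equation}\label{e:bounds}
\begin{split}
c_I^*&\ge\max\left\{\sup_I\delta(f,\gamma),\ h(\gamma)+2\sqrt{\liminf_{I\ni u\to\gamma}\delta(Dg,\gamma)(u)}\right\},\\
c_I^*&\le\sup_I\delta(f,\gamma)+2\sqrt{\sup_{u\in I}\frac1{u-\gamma}\int_\gamma^u\delta(Dg,\gamma)(s)\,ds}.
\end{split}
\end{equation}
The lower limit equals $\dot D(\gamma)g(\gamma)$ if $D(\gamma)=0$, and the last mean value is at most $\sup_I\delta(Dg,\gamma)$. For one change of sign we keep the names of \cite{BCM2} (see Remark \ref{r:same}):
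\[
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{(\rm D_{pn})} & \multicolumn{2}{c}{(\rm D_{np})}\\ \hline
I & (0,\alpha) & (\alpha,1) & (0,\beta) & (\beta,1)\\
\gamma_I & 0 & 1 & \beta & \beta\\
c_I^* & c^*_{p,r} & c^*_{n,l} & c^*_{n,r} & c^*_{p,l}
\end{array}
\]
Thus \eqref{e:bounds} contains the two-sided estimates given in \cite[Section 2]{BCM2} for all four thresholds. We also set
\[
c^*_{pn}:=\max\{c^*_{p,r},c^*_{n,l}\},\qquad c^*_{np}:=\max\{c^*_{n,r},c^*_{p,l}\},
\]
\[
s_\pm(\gamma,c):=\frac12\left[h(\gamma)-c\pm\sqrt{(h(\gamma)-c)^2-4\dot D(\gamma)g(\gamma)}\right].
\]

\begin{theorem}[cf.\ {\cite[Theorem 2.1]{BCM2}}]\label{t:pn}
Let {\rm (f)}, {\rm (g)}, $(\rm D_{pn})$ and \eqref{e:Dg} hold. A wavefront with speed $c$ exists if and only if $c\ge c^*_{pn}$, and its profile $\phi$ is unique up to shifts. It satisfies $\phi'<0$ wherever $\phi\in(0,1)\setminus\{\alpha\}$, and it takes the value $\alpha$ at a single point $\xi_\alpha$, where
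\begin{equation}\label{e:alpha}
\phi'(\xi_\alpha^\pm)=
\begin{cases}
g(\alpha)/s_-(\alpha,c)<0 &\text{if }\dot D(\alpha)<0\text{ or }c>h(\alpha),\\
-\infty &\text{if }\dot D(\alpha)=0\text{ and }c\le h(\alpha).
\end{cases}
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item If $D(0)D(1)<0$, then $\phi$ is strictly decreasing, and classical in $\R\setminus\{\xi_\alpha\}$.
\item If $c>c^*_{pn}$, then $\phi$ is classical in $\R\setminus\{\xi_\alpha\}$. It is strictly decreasing if, in addition,
\[
K_0:=\limsup_{u\to0^+}\frac{g(u)}u<+\infty\quad\text{and}\quad K_1:=\limsup_{u\to1^-}\frac{g(u)}{1-u}<+\infty.
\]
\item If $D(0)=0$ and $c=c^*_{pn}=c^*_{p,r}>h(0)$, then $\phi$ is sharp at $e=0$. If $D(1)=0$ and $c=c^*_{pn}=c^*_{n,l}>h(1)$, then $\phi$ is sharp at $e=1$. The slope $\phi'(\xi_0^-)$, respectively $\phi'(\xi_1^+)$, equals
\begin{equation}\label{e:sharp}
\frac{h(e)-c}{\dot D(e)}<0\quad\text{if }\dot D(e)\ne0,\qquad\quad -\infty\quad\text{if }\dot D(e)=0.
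\end{equation}
\end{enumerate}
\end{theorem}

In \cite{BCM2}, the strict monotonicity in {\em (ii)} is obtained for $c>\max\{h(0)+K_0,\,h(1)+K_1\}$. That condition forces $K_0$ and $K_1$ to be finite, so {\em (ii)} is slightly stronger. Example \ref{ex} shows that the finiteness cannot be dropped.

\begin{theorem}[cf.\ {\cite[Theorem 2.2]{BCM2}}]\label{t:np}
Let {\rm (f)}, {\rm (g)} and $(\rm D_{np})$ hold. A wavefront with speed $c$ exists if and only if $c\ge c^*_{np}$, and its profile $\phi$ is unique up to shifts. It satisfies $\phi'<0$ wherever $\phi\in(0,1)\setminus\{\beta\}$, and it takes the value $\beta$ at a single point $\xi_\beta$, where
\begin{equation}\label{e:beta}
\phi'(\xi_\beta^-)=
\begin{cases}
g(\beta)/s_-(\beta,c) &\text{if }c>c^*_{p,l},\\
g(\beta)/s_+(\beta,c) &\text{if }c=c^*_{p,l}\text{ and }\dot D(\beta)>0,\\
-\infty &\text{if }c=c^*_{p,l}\text{ and }\dot D(\beta)=0.
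\end{cases}
\end{equation}
The same formula with $c^*_{n,r}$ in place of $c^*_{p,l}$ gives $\phi'(\xi_\beta^+)$. Moreover, for $e\in\{0,1\}$:
\begin{enumerate}[(i)]
\item If $D(0)D(1)<0$, then $\phi$ is classical in $\R\setminus\{\xi_\beta\}$.
\item If $D(e)=0$, and either $c>h(e)$, or $c=h(e)$ and $\dot D(e)<0$, then $\phi$ is classical at $e$.
\item If $D(e)=0$ and $c<h(e)$, then $\phi$ is sharp at $e$, with slope \eqref{e:sharp}.
\end{enumerate}
\end{theorem}

The table above explains why the two statements differ. The value $c=c_I^*$ is exceptional for the slope only at the base point of $I$, and the base points are the equilibria in one case and $\beta$ in the other.

\section{Reduction to a first-order problem}\label{s:red}

In this section and the next we assume (f), (g), (D) and \eqref{e:Dg}.

\begin{proposition}\label{p:red}
Profiles with speed $c$, up to shifts, correspond one-to-one to the functions $w\in C^0[0,1]$ that solve \eqref{e:P} in every sign interval. The profile maps $(\xi_1,\xi_0)$ bijectively onto $(0,1)$, with inverse
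\begin{equation}\label{e:quad}
u\mapsto\xi_u=\xi_{1/2}-\int_{1/2}^u\frac{D(s)}{w(s)}\,ds.
\end{equation}
Wherever $\phi\notin Z$, it is of class $C^1$ and $\phi'=-(w/D)(\phi)<0$. It is classical in every open set in which it is differentiable.
\end{proposition}

\begin{proof}
Identity \eqref{e:weak} means that $-D(\phi)\phi'$ agrees a.e.\ with a continuous function $W$ such that
\begin{equation}\label{e:W}
\left(W+f(\phi)-c\phi\right)'=g(\phi)\quad\text{everywhere in }\R.
\end{equation}

Let $\phi$ be a profile. In an interval where $\phi$ is constant we have $W=0$, hence $g(\phi)=0$. So $\phi:(\xi_1,\xi_0)\to(0,1)$ has a continuous inverse $u\mapsto\xi_u$, and we set $w(u):=W(\xi_u)$.

In the open set $\{\phi\notin Z\}$, absolute continuity gives $\phi\in C^1$ and $\phi'=-W/D(\phi)$. Hence $WD(\phi)\ge0$ and $W'=(c-h(\phi))\phi'+g(\phi)$ there. A zero of $W$ in this set would be a local extremum with $W'=g(\phi)>0$, which is impossible. Thus $Dw>0$ outside $Z$, and division by $\phi'$ gives the equation in \eqref{e:P}. Since $u\mapsto\xi_u$ is continuous and monotone, with derivative $-D/w$ outside $Z$, we also get \eqref{e:quad}.

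By continuity, $w$ vanishes where $D$ changes sign. If $\xi_0$ is finite, then $W=0$ in $[\xi_0,+\infty)$. If $\xi_0=+\infty$, then $W$ has a limit at $+\infty$, because the function differentiated in \eqref{e:W} is monotone, and the limit is $0$ because $W\in L^1(\R)$. So $w(0^+)=0$, and likewise $w(1^-)=0$.

Conversely, let $w$ solve \eqref{e:P} in every sign interval. The positive function $Dg/w=c-h-\dot w$ has the finite integral $c-f(1)$ over $(0,1)$. By (g), $D/w$ is locally integrable in $(0,1)$, so \eqref{e:quad} defines a decreasing homeomorphism of $(0,1)$ onto an interval $(\xi_1,\xi_0)$. Let $\phi$ be its inverse, extended by $1$ to the left and by $0$ to the right, and put $W:=w(\phi)$. Both functions are continuous in $\R$. Away from the finitely many points $\xi_\gamma$, $\gamma\in Z$, they are $C^1$ and satisfy $W=-D(\phi)\phi'$ and \eqref{e:W}. As $g(\phi)$ is continuous, \eqref{e:W} holds at those points too. Hence $\phi$ is a profile.

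Finally, $\phi$ is bounded, monotone, continuous and $C^1$ outside a finite set. So it is absolutely continuous, and by \eqref{e:W} so is $W$. If $\phi$ is differentiable at $\xi_\gamma$, $\gamma\in Z$, then $D(\phi)\phi'=0=W$ at that point, since either $D(\gamma)=0$ or $\phi$ has an extremum there. This proves the last claim.
\end{proof}

\begin{remark}\label{r:read}
Suppose that $w/D\to\ell\in[0,+\infty]$ as $u$ tends to $\gamma\in Z$ from one side. If $\xi_\gamma$ is finite, the corresponding one-sided derivative of $\phi$ at $\xi_\gamma$ is $-\ell$, by the mean value theorem. Now let $\gamma\in\{0,1\}$. If $\ell=0$, which always happens when $D(\gamma)\neq0$, then $\phi$ is classical at $\gamma$. If $\ell>0$, then $\xi_\gamma$ is finite by \eqref{e:quad}, and $\phi$ is sharp at $\gamma$.
\end{remark}

\section{Thresholds and slopes}\label{s:first}

Fix a sign interval $I$ of length $L$, and let $\sigma=\pm1$ be the sign of $D$ in $I$. Replace $D$, $w$, $g$, $f$ by
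\[
\sigma D(\gamma_I+\sigma u),\quad \sigma w(\gamma_I+\sigma u),\quad g(\gamma_I+\sigma u),\quad \sigma\left(f(\gamma_I+\sigma u)-f(\gamma_I)\right).
\]
This preserves \eqref{e:P} and \eqref{e:bounds}, as well as the values of $h$, $g$, $\dot D$ and $w/D$ at corresponding points. We may therefore suppose that
\begin{equation}\label{e:norm}
I=(0,L),\qquad \gamma_I=0,\qquad f(0)=0,\qquad D>0\ \text{ and }\ g>0\ \text{ in }I.
\end{equation}
Note that $g(0)$ may now be positive. Put $q:=Dg$. The quotient $q(u)/u$ is bounded in $I$: this follows from \eqref{e:Dg} if the original base point is an equilibrium, and from $D(0)=0$ otherwise. For a positive $C^1$ function $y$ we write
\[
\CC[y]:=\dot y+h+\frac qy,
\]
so that the equation in \eqref{e:P} reads $\CC[w]=c$.

\begin{lemma}\label{l:comp}
Let $\kappa\ge0$, and let $y_1,y_2$ be positive $C^1$ functions in $(u_1,u_2)\subset I$ with
\[
\CC[y_2]\le\CC[y_1]+\kappa,\qquad \limsup_{u\to u_2^-}\,(y_1-y_2)\le0.
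\]
Then $y_1-y_2\le\kappa(u_2-u)$ in $(u_1,u_2)$.
\end{lemma}

\begin{proof}
Put $r:=y_1-y_2-\kappa(u_2-u)$. Wherever $r>0$ we have $y_1>y_2$, so $\dot r\ge q/y_2-q/y_1>0$. If $r$ were positive at one point, it would therefore increase from there up to $u_2$, contrary to the assumption at $u_2$.
\end{proof}

\begin{proposition}\label{p:thr}
For every $c\in\R$ there is a unique $w_c\in C^0[0,L]\cap C^1(0,L)$, positive in $I$, with $\CC[w_c]=c$ and $w_c(L)=0$. Moreover,
\begin{equation}\label{e:lip}
0\le w_{c}-w_{c'}\le(c'-c)L\quad\text{for }c\le c'.
\end{equation}
There is a number $c^*=c^*_I$ satisfying \eqref{e:bounds} such that $w_c(0)=0$ if and only if $c\ge c^*$. Hence \eqref{e:P} has exactly one solution for $c\ge c^*$, and none for $c<c^*$.
\end{proposition}

\begin{proof}
The problem
\[
\dot Y=2(c-h)\sqrt{\max\{Y,0\}}-2q,\qquad Y(L)=0,
\]
has a continuous right-hand side of sublinear growth. By Peano's theorem it has a solution in all of $[0,L]$. At any point of $I$ where $Y\le0$ we have $\dot Y=-2q<0$. From such a point on, $Y$ would be negative and decreasing, contradicting $Y(L)=0$. So $Y>0$ in $I$, and we take $w_c:=\sqrt Y$. Uniqueness and \eqref{e:lip} follow from Lemma \ref{l:comp}, with $\kappa=0$ and with $\kappa=c'-c$.

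By \eqref{e:lip}, the function $c\mapsto w_c(0)\ge0$ is continuous and non-increasing. Its zero set is thus a half-line $[c^*,+\infty)$, provided it is nonempty and bounded below. We prove both facts together with \eqref{e:bounds}. Set
\[
M:=\sup_{u\in I}\frac{f(u)}u,\qquad m:=\sqrt{\sup_{u\in I}\frac1u\int_0^u\frac{q(s)}s\,ds},\qquad k:=\liminf_{u\to0^+}\frac{q(u)}u.
\]
These numbers are finite, and $m>0$. For $c=M+2m$, the function
\[
y(u):=cu-f(u)-\int_0^u\frac{q(s)}{ms}\,ds
\]
satisfies $y\ge mu$, hence $\CC[y]=c-q/(mu)+q/y\le c$. Lemma \ref{l:comp} gives $w_c\le y$, so $w_c(0)=0$. This is the upper bound.

Now let $c$ be any speed with $w_c(0)=0$. Integrating the equation, we obtain
\begin{equation}\label{e:int}
\frac{w_c(u)}u+\frac1u\int_0^u\frac q{w_c}\,ds=c-\frac{f(u)}u,\qquad u\in I.
\end{equation}
Both terms on the left are positive. So $c\ge M$, and $\Lambda:=\limsup_{u\to0^+}w_c(u)/u$ is finite. For $\mu>\Lambda$ we have $q/w_c\ge q/(\mu u)$ near $0$, and the upper limit of \eqref{e:int} as $u\to0^+$ gives
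\[
c-h(0)\ge\Lambda+\frac k\mu\ge\Lambda-\mu+2\sqrt k.
\]
Letting $\mu\downarrow\Lambda$ completes the lower bound.
\end{proof}

For $c\ge c^*$ we have $w_c\le w_{c^*}\le c^*u-f(u)$, by \eqref{e:lip} and \eqref{e:int}. Inserting this in \eqref{e:int} gives
\begin{equation}\label{e:gap}
\frac1u\int_0^u\frac{Dg}{w_c}\,ds\ge c-c^*,\qquad u\in I.
\end{equation}

\begin{remark}\label{r:same}
Our thresholds are those of \cite{BCM2}. There, $c^*_{p,l}$ and $c^*_{n,r}$ are defined by the vanishing of $D(\phi)\phi'$ at $\beta$, that is, of $w_c$ at the base point. The numbers $c^*_{p,r}$ and $c^*_{n,l}$ are the least speeds for which \eqref{e:P} is solvable when the boundary condition is imposed at the base point only. Any solution $y$ of that problem satisfies $w_c\le y$ by Lemma \ref{l:comp}, so this least speed is again $c^*_I$.
\end{remark}

We turn to the slopes. Let $c\ge c_I^*$, and let $\gamma$ be an endpoint of $I$ with $D(\gamma)=0$. Define
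\[
P(\lambda):=d\lambda^2-a\lambda+b,\qquad d:=\dot D(\gamma),\quad a:=c-h(\gamma),\quad b:=g(\gamma),
\]
\[
\lambda_-:=\inf\{\lambda>0:P(\lambda)<0\},\qquad\text{with }\inf\emptyset=+\infty.
\]
If $\gamma\ne\gamma_I$, then $d\le0$. If $\gamma=\gamma_I$, then $d\ge0$, and \eqref{e:bounds} gives
\begin{equation}\label{e:disc}
a\ge c-c_I^*+2\sqrt{db}.
\end{equation}
In this second case we let $\lambda_+$ be the larger root of $P$ if $d>0$, and $\lambda_+:=+\infty$ if $d=0$.

\begin{proposition}\label{p:slope}
Suppose that $P$ is not the zero polynomial. Then
\[
\lim_{I\ni u\to\gamma}\frac{w_c(u)}{D(u)}=
\begin{cases}
\lambda_+&\text{if }\gamma=\gamma_I\text{ and }c=c_I^*,\\
\lambda_-&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Write $v:=w_c/D$. For every constant $\lambda>0$,
\begin{equation}\label{e:barrier}
\CC[\lambda D]=\lambda\dot D+h+\frac g\lambda\longrightarrow c+\frac{P(\lambda)}\lambda\qquad\text{as }u\to\gamma.
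\end{equation}
By Lemma \ref{l:comp}, the following holds in a neighborhood of $\gamma$ in $[0,L]$, depending on $\lambda$.
\begin{itemize}
\item[$(*)$] If $P(\lambda)<0$, the inequality $w_c\le\lambda D$ passes from any point to all points on its left. If $P(\lambda)>0$, the inequality $w_c\ge\lambda D$ does so.
\end{itemize}

{\em The endpoint $\gamma=L$.} Both inequalities hold at $L$. Since $d\le0\le b$, the function $P(\lambda)/\lambda=d\lambda-a+b/\lambda$ is strictly decreasing or a nonzero constant. So it is positive for $0<\lambda<\lambda_-$ and negative for $\lambda>\lambda_-$, and $(*)$ gives $v\to\lambda_-$.

\smallskip
{\em The endpoint $\gamma=0$.} By $(*)$, every $\lambda$ strictly between the lower and upper limits of $v$ is a root of $P$. As $P$ has at most two roots, $v$ has a limit $\ell\in[0,+\infty]$. By \eqref{e:int},
\[
\frac{D(u)}u\,v(u)+\frac1u\int_0^u\frac gv\,ds\longrightarrow a\qquad\text{as }u\to0^+,
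\]
and both terms are positive. Hence $d\ell+b/\ell=a$ if $0<\ell<+\infty$, while $\ell=0$ forces $b=0$, and $\ell=+\infty$ forces $d=0$. In every case $\ell$ is a root of $P$, if we count $+\infty$ as a root when $d=0$.

If $a=2\sqrt{db}$, then $c=c^*$ by \eqref{e:disc} and the only root is $\lambda_+$, so we are done. Otherwise the roots are $\lambda_-<\lambda_+$, with $P<0$ between them, and it remains to decide which one is $\ell$.

Let $c=c^*$, and suppose that $\ell=\lambda_-$. Fix $\lambda\in(\lambda_-,\lambda_+)$. By \eqref{e:barrier} there are $u_0\in I$ and $\eps>0$ such that
\[
\CC[\lambda D]\le c^*-\eps\ \text{ in }(0,u_0),\qquad w_{c^*}(u_0)+\eps L\le\lambda D(u_0).
\]
Then $w_{c^*-\eps}\le\lambda D$ at $u_0$ by \eqref{e:lip}, and in $(0,u_0)$ by Lemma \ref{l:comp}. So $w_{c^*-\eps}(0)=0$, contradicting the definition of $c^*$. Thus $\ell=\lambda_+$.

Let $c>c^*$. If $d>0$, then $\lambda_+$ is a strictly increasing function of $c$, and $w_c\le w_{c^*}$ gives $\ell\le\lambda_+(c^*)<\lambda_+(c)$. If $d=0$, then \eqref{e:gap} prevents $g/v$ from tending to $0$, so $\ell<+\infty=\lambda_+$. In both cases $\ell=\lambda_-$.
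\end{proof}

When $b>0$, the finite roots of $P$ are the numbers $-b/s_\pm(\gamma,c)$ with $s_\pm(\gamma,c)\ne0$. Indeed, $s_\pm(\gamma,c)$ are the roots of $s^2+as+db$.

\section{Wavefronts when $D$ changes from positive to negative}\label{s:pn}

\begin{proof}[Proof of Theorem \ref{t:pn}]
Propositions \ref{p:red} and \ref{p:thr} give the range of speeds, the uniqueness of $\phi$ and of $\xi_\alpha$, and the sign of $\phi'$. For the slopes we combine Proposition \ref{p:slope} with Remark \ref{r:read}.

The point $\alpha$ is the base point of neither sign interval, and $d\le0<b$ there. So both one-sided slopes equal $-\lambda_-$. If $d<0$ or $a>0$, then $\lambda_-$ is the only positive root of $P$, namely $-b/s_-(\alpha,c)$. If $d=0$ and $a\le0$, then $P>0$ in $(0,+\infty)$ and $\lambda_-=+\infty$. This is \eqref{e:alpha}.

Each $e\in\{0,1\}$ is the base point of its sign interval $I$. If $D(e)\ne0$, then $\phi$ is classical at $e$. If $D(e)=0$, then $P(\lambda)=\lambda(d\lambda-a)$ with $d\ge0$. For $c>c_I^*$ we have $a>0$ by \eqref{e:disc}, so $\lambda_-=0$ and $\phi$ is classical at $e$. For $c=c_I^*>h(e)$ we have $\lambda_+=a/d>0$ if $d>0$, and $\lambda_+=+\infty$ if $d=0$. This proves {\em (iii)} and the regularity claims in {\em (i)} and {\em (ii)}.

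By \eqref{e:quad}, $\phi$ is strictly decreasing if $\int D/w_c$ diverges at both equilibria. We check this at $e$, in the coordinates \eqref{e:norm}. In case {\em (i)} we have $D(0)>0$, while $w_c(u)=O(u)$ by \eqref{e:int}, so the integral diverges. In case {\em (ii)} we have $g(s)\le Ks$ in $I$ for some $K>0$, and \eqref{e:gap} gives
\[
K\int_0^u\frac D{w_c}\,ds\ge\frac1u\int_0^u\frac{Dg}{w_c}\,ds\ge c-c_I^*>0\qquad\text{for all }u\in I.
\]
If the integral converged, the left-hand side would tend to $0$ with $u$.
\end{proof}

\section{Wavefronts when $D$ changes from negative to positive}\label{s:np}

\begin{proof}[Proof of Theorem \ref{t:np}]
Condition \eqref{e:Dg} is automatic. The range of speeds, the uniqueness of $\phi$ and of $\xi_\beta$, and the sign of $\phi'$ again follow from Propositions \ref{p:red} and \ref{p:thr}. The rest comes from Proposition \ref{p:slope} and Remark \ref{r:read}, as follows.

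The point $\beta$ is the base point of both sign intervals, and $d\ge0$, $b>0$ there. The interval $I=(\beta,1)$ determines $\phi'(\xi_\beta^-)$, and $I=(0,\beta)$ determines $\phi'(\xi_\beta^+)$. If $c>c_I^*$, then $a>2\sqrt{db}$ and the slope is $-\lambda_-=b/s_-(\beta,c)$. If $c=c_I^*$, the slope is $-\lambda_+$, which equals $b/s_+(\beta,c)$ for $d>0$ and $-\infty$ for $d=0$. This proves \eqref{e:beta} and its counterpart at $\xi_\beta^+$.

An equilibrium $e\in\{0,1\}$ is not a base point. If $D(e)\neq0$, then $\phi$ is classical at $e$, which gives {\em (i)}. If $D(e)=0$, then $P(\lambda)=\lambda(d\lambda-a)$ with $d\le0$. When $a>0$, or $a=0$ and $d<0$, we get $\lambda_-=0$, which gives {\em (ii)}. When $a<0$, we get $\lambda_-=a/d>0$ if $d<0$, and $\lambda_-=+\infty$ if $d=0$. This gives {\em (iii)}.
\end{proof}

\section{An example}\label{s:ex}

\begin{example}\label{ex}
If $K_0$ and $K_1$ are infinite, a profile with $c>c^*_{pn}$ can reach both equilibria at finite points. Take
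\[
D(u)=u(1-u)\left(\tfrac12-u\right),\qquad g(u)=\sqrt{u(1-u)},\qquad f=-Dg.
\]
Then (f), (g), \eqref{e:Dg} and $(\rm D_{pn})$ hold, with $\alpha=1/2$. In both sign intervals we have $\delta(f,\gamma_I)\le0$ and $\delta(Dg,\gamma_I)\le|\frac12-u|\,g\le\frac18$, because $(\frac12-u)^2+g^2=\frac14$. So $c^*_{pn}\le1/\sqrt2$ by \eqref{e:bounds}. The function $w=Dg$ solves \eqref{e:P} with $c=1>c^*_{pn}$. Its profile is $\phi(\xi)=\cos^2(\xi/2)$ in $[0,\pi]$, extended by $1$ and $0$. This profile is classical but not strictly decreasing.
\end{example}

\section{The case of several changes of sign}\label{s:many}

The number of sign intervals played no role in Sections \ref{s:red} and \ref{s:first}.

\begin{theorem}\label{t:many}
Let {\rm (f)}, {\rm (g)}, {\rm (D)} and \eqref{e:Dg} hold. A wavefront with speed $c$ exists if and only if $c\ge\max_Ic_I^*$, where $I$ ranges over the sign intervals and each $c_I^*$ satisfies \eqref{e:bounds}. Its profile is unique up to shifts.
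\end{theorem}

\begin{proof}
Apply Proposition \ref{p:thr} in each sign interval, and then Proposition \ref{p:red}.
\end{proof}

If the signs of $D$ are $+,-,+$, the second half of \eqref{e:Dg} is automatic; if they are $-,+,-$, the first half is. Theorem \ref{t:many} therefore contains \cite[Theorems 6.1 and 6.2]{BCM2}. The slopes at the zeros of $D$ are again given by Proposition \ref{p:slope} and Remark \ref{r:read}. The only exception is an equilibrium $e$ with $D(e)=\dot D(e)=0$ and $c=h(e)$, where $P$ vanishes identically; the theorems of \cite{BCM2} make no claim in that case either.

\end{document}
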